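\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ress}{r_{ess}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[2]{\medskip\noindent{\it Claim #1. #2}\smallskip}

\begin{document}

\title{The optimal essential spectral radius for discontinuous observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a transitive piecewise $C^2$ expanding interval map, we find the infimum of the essential spectral radius of the transfer operator over all Banach spaces of integrable functions that contain the characteristic functions of intervals. It is the rate at which the longest cylinder shrinks. For Markov maps this is the value given by bounded variation, but in general it can be far smaller. Consequently the lower bound of Butterley, Canestrari and Jain for non-Markov maps fails for unbounded observables. We prove a replacement, which is sharp for maps of constant slope.
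\end{abstract}

\subjclass[2020]{37C30, 37E05, 37A25}
\keywords{transfer operator, essential spectrum, piecewise expanding map, discontinuities, interval exchange}

\maketitle

\section{Introduction}

The essential spectral radius of a transfer operator sets the precision with which correlations can be expanded in resonances (see Baladi \cite{Ba}). It depends on the Banach space, so one would like to know how far a good choice of space can reduce it. For smooth expanding maps it can be made arbitrarily small, by Collet and Isola \cite{CI}. For piecewise expanding maps, Keller \cite{Ke} computed it on the space $BV$ of functions of bounded variation.

Two obstructions are known which apply to large classes of spaces. Butterley, Canestrari and Jain \cite{BCJ} proved that a discontinuity of the map with an infinite orbit forces essential spectrum, provided the norm dominates the $L^\infty$ norm (see \cite{BCC} for surfaces). This proviso excludes the Sobolev and Besov spaces of Thomine \cite{Th} and of Arbieto and Smania \cite{AS}, and the authors of \cite{BCJ} suspected that it could be removed. Butterley and Smania \cite{BS} allowed unbounded observables, and assumed instead that the space contains the characteristic functions of intervals, with a bound on their norms. Their estimates need Lebesgue measure to be invariant, along with conditions of smoothness, linearity or Markov type.

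Here we show that {\it for spaces containing the characteristic functions of intervals, the best possible lower bound is determined by the length of the longest cylinder, and it can be strictly smaller than the value on $BV$.}

Theorem~\ref{A} gives the lower bound, for every piecewise $C^1$ map. Theorem~\ref{B} shows that it is optimal for each sufficiently smooth expanding map, and Theorem~\ref{C} fills the corresponding disc with eigenvalues. Theorem~\ref{D} shows that $BV$ need not be the best space, and that the $L^\infty$ assumption cannot be removed from \cite{BCJ}. The same example answers a question of Hofbauer and Raith \cite{HR} on periodic measures. Theorem~\ref{E} shows that a single discontinuity nevertheless forces essential spectrum on spaces of unbounded functions.

Let $I=[0,1]$, and write $m(A)=|A|$ for Lebesgue measure. Let $I_1,\dots,I_k$ be disjoint open intervals which cover $I$ except for the set $\cC$ of their endpoints. Throughout, $T\colon\bigcup_i I_i\to I$ is a map whose restriction to $I_i$ extends to a $C^1$ diffeomorphism $T_i$ on $\overline{I_i}$. Terms such as \emph{piecewise $C^{1+\beta}$} refer to the $T_i$. The transfer operator on $L^1(I)$ is
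$$Lf(x)=\sum_{Ty=x}\frac{f(y)}{|DT(y)|}.$$
A complex Banach space $B$ is \emph{admissible} if it is continuously embedded in $L^1(I)$ and $L$ is a bounded operator on $B$.

We call $T$ \emph{expanding} if $\lambda=\inf|DT|>1$, and \emph{transitive} if $\bigcup_{j\ge 0}T^jU$ is dense for every open interval $U$. An \emph{orbit} is a sequence with $x_n\in\overline{I_{i_n}}$ and $x_{n+1}=T_{i_n}x_n$. We call $T$ \emph{Markov} if only finitely many points lie on orbits starting in $\cC$.

\subsection{Growth of derivatives and length of cylinders}

Let $\cP^n$ be the collection of nonempty intervals $I_{i_0}\cap T^{-1}I_{i_1}\cap\dots\cap T^{-(n-1)}I_{i_{n-1}}$, called cylinders, with $\cP^0=\{(0,1)\}$. Our main quantity is
$$\kappa=\limsup_n\Big(\max_{Z\in\cP^n}|Z|\Big)^{1/n}.$$
We also use
$$\Lambda=\lim_n\big(\sup|DT^n|^{-1}\big)^{1/n},\qquad M=\lim_n\big(\sup|DT^n|\big)^{1/n},$$
and the entropy $h=\lim_n\frac1n\log\#\cP^n\le\log k$. Clearly $e^{-h}\le\kappa\le\Lambda$. Keller's theorem \cite{Ke} says that $\ress(L,BV)=\Lambda$ for piecewise $C^2$ expanding maps.

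\begin{rem}\label{compare}
The bounds of \cite{BS} are expressed in terms of
$$\Theta^\infty(t)=\lim_n\Big(\sum_{Z\in\cP^n}\sup_Z|DT^n|^{-t}\Big)^{1/n}.$$
For $s\in(0,1]$ we have $1=\sum|Z|\le(\max|Z|)^s\sum|Z|^{1-s}$, and $|Z|\le\sup_Z|DT^n|^{-1}$. Therefore
$$\kappa^s\ge 1/\Theta^\infty(1-s).$$
If $T$ has full affine branches of lengths $p_i$, the two sides are $\max_i p_i^s$ and $1/\sum_ip_i^{1-s}$. The inequality is then strict unless all the $p_i$ are equal.
\end{rem}

\section{Main results}

\subsection{The optimal lower bound}

For $s\in(0,1]$ we consider, as in \cite{BS}, the condition
\begin{equation}\label{est}
1_J\in B\quad\text{and}\quad\|1_J\|_B\le C|J|^{1-s}\qquad\text{for every interval }J\subset I.
\end{equation}

\begin{mainthm}\label{A}
Suppose that $B$ is admissible and contains $1_J$ for every interval $J\subset I$.
\begin{itemize}
\item[I.] If \eqref{est} holds, then $\ress(L,B)\ge\kappa^s$.
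\item[II.] With no assumption on the norms, $\ress(L,B)\ge e^{-h}\ge 1/k$. If $T$ is expanding and transitive, then $\ress(L,B)\ge\kappa$.
\end{itemize}
\end{mainthm}

\begin{rem}
Theorem~1 of \cite{BS} gives the bound $1/\Theta^\infty(1-s)$ when $m$ is invariant and $T$ is piecewise $C^{1+\beta}$ with $s<\beta$, $s<1$. Theorems~2 and~3 there give $1/k$ when $s=1$, $m$ is invariant, and $T$ is either piecewise affine or has full branches and satisfies a pressure condition. By Remark~\ref{compare}, Part~I improves all three bounds, and it needs none of these assumptions on $T$.
\end{rem}

\begin{mainthm}\label{B}
Suppose that
\begin{itemize}
\item[-] $T$ is expanding and piecewise $C^{1+\beta}$,
\item[-] $0<s\le\beta\le1$.
\end{itemize}
Then for every $\rho>\kappa^s$ there is an admissible space $B\supset BV$ which satisfies \eqref{est} and has $\ress(L,B)\le\rho$.
\end{mainthm}

So $\kappa^s$ is exactly the infimum of $\ress(L,B)$ over the admissible spaces satisfying \eqref{est}. If $T$ is transitive, expanding and piecewise $C^2$, then $\kappa$ is exactly the infimum over all admissible spaces containing the characteristic functions of intervals.

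\begin{mainthm}\label{C}
Suppose that
\begin{itemize}
\item[-] $T$ is expanding, and it is transitive or preserves $m$,
\item[-] $T$ is piecewise $C^{1+\beta}$ and $0<s<\beta\le1$, or $T$ is piecewise affine and $0<s\le 1$,
\item[-] $B$ is admissible and satisfies \eqref{est}.
\end{itemize}
Then every $z\in\mathbb C$ with $|z|<\kappa^s$ is an eigenvalue of $L$ on $B$ of infinite geometric multiplicity.
\end{mainthm}

\subsection{Bounded and unbounded observables}

Let $T$ be a piecewise $C^2$ expanding Markov map. The intervals $T^nZ$, $Z\in\cP^n$, range over a finite set, so bounded distortion gives $\kappa=\Lambda$. Hence, if $T$ is also transitive, no admissible space containing the characteristic functions of intervals does better than $BV$. Without the Markov property this is false.

\begin{mainthm}\label{D}
For every $\eps\in(0,1/2)$ there is a piecewise affine, expanding, transitive map $T$ which preserves $m$, such that
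\begin{itemize}
\item[-] $\kappa<\eps$,
\item[-] $T$ has a jump discontinuity $c$ for which the orbit of $y_0=T(c^+)$ is infinite, avoids $\cC$, and satisfies $\lim_n|DT^n(y_0)|^{-1/n}>1-\eps$.
\end{itemize}
In particular $\ress(L,BV)>1-\eps$, while some admissible space $B\supset BV$ has $\ress(L,B)\le\eps$.
\end{mainthm}

Theorem~1 of \cite{BCJ} concerns spaces which contain the piecewise smooth functions and whose norm dominates the $L^\infty$ norm. It bounds $\ress$ from below by $\liminf_n|DT^n(Tc)|^{-1/n}$, for any one-sided discontinuity $c$ with an infinite orbit. Theorem~\ref{D} shows that this bound fails when $L^\infty$ is replaced by $L^1$. The following bound does hold.

\begin{mainthm}\label{E}
Suppose that
\begin{itemize}
\item[-] $T$ is expanding and piecewise $C^\infty$,
\item[-] $B$ is admissible and contains $C^\infty(I)$,
\item[-] there is an orbit $(x_n)_{n\ge0}$ without repetitions such that $\phi1_{[0,x_0]}\in B$ for every $\phi\in C^\infty(I)$.
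\end{itemize}
Then $\ress(L,B)\ge 1/M$. The last two assumptions hold whenever $T$ is not Markov and the admissible space $B$ contains $\phi 1_{I_i}$ for all $i$ and all $\phi\in C^\infty(I)$.
\end{mainthm}

\begin{rem}
Theorem~\ref{E} is sharp when $|DT|$ is constant, since then $1/M=\ress(L,BV)$. For example, let $T(x)=bx \bmod 1$, $b>1$, be non-Markov. Taking $x_0=1$, every admissible space containing $C^\infty(I)$ has $\ress(L,B)\ge1/b$.

For piecewise $C^\infty$ expanding Markov maps, \cite[Theorem 3]{BCJ} provides spaces containing the piecewise smooth functions with arbitrarily small $\ress$. By Theorem~\ref{E}, this property characterises Markov maps even when unbounded observables are allowed. We do not determine the best constant in Theorem~\ref{E} when the slope is not constant.
\end{rem}

\section{Preliminaries}

We write $C$ for constants which may change from line to line.

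\subsection{Essential spectral radius}

Let $B$ be admissible and $\rho>\ress(L,B)$. The Riesz decomposition gives closed invariant subspaces with $B=E\oplus F$, $\dim E<\infty$, and spectral radius less than $\rho$ on $F$. Define a seminorm on $L^1(I)$ by $d(f)=\inf_{g\in E}\|f-g\|_{L^1}$. Then
\begin{equation}\label{riesz}
\begin{aligned}
\|L^nf\|_{L^1}&\le C\rho^n\|f\|_B&&\text{for }f\in F,\\
d(L^nf)&\le C\rho^n\|f\|_B&&\text{for }f\in B.
\end{aligned}
\end{equation}
For upper bounds we use Nussbaum's formula \cite{Nu}. It implies that $\ress(L,B)\le\rho$ if, for every $n$, the image of the unit ball under $L^n$ is covered by finitely many balls of radius $2\rho^n$.

\subsection{Atomic spaces}

The \emph{$\ell^1$-span} of a bounded family in $L^1(I)$ is the space of sums $\sum_jc_ja_j$, with $a_j$ in the family and $\sum|c_j|<\infty$. Its norm is the infimum of $\sum|c_j|$ over all representations. It is a quotient of an $\ell^1$ space, hence a Banach space, and it embeds continuously in $L^1(I)$.

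For $s\in(0,1]$ let $(X_s,\|\cdot\|_s)$ be the $\ell^1$-span of the atoms $|J|^{s-1}1_J$, where $J\subset I$ is an interval. For $s<1$ this is de Souza's description \cite{dS} of the Besov space $B^s_{1,1}$. As observed in \cite{BS}, condition \eqref{est} says that $X_s$ embeds continuously in $B$. The next lemma is standard (compare \cite[Section 3]{BS}).

\begin{lemma}\label{atoms}
Let $0<s<1$.
\begin{itemize}
\item[(a)] $BV\subset X_s$.
\item[(b)] Let $s<\beta\le1$. If $|\phi|\le A$ and $|\phi(x)-\phi(y)|\le A(|x-y|/|J|)^\beta$ on an interval $J$, then $\|\phi1_J\|_s\le CA|J|^{1-s}$.
\item[(c)] If $s<s'\le 1$, bounded subsets of $X_{s'}$ are totally bounded in $X_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal D_j$ be the partition of $J$ into $2^j$ equal intervals. Telescoping the averages of $\phi$ over the $\mathcal D_j$ gives
$$\|\phi1_J\|_s\le|J|^{1-s}\Big(\sup|\phi|+2\sum_{j\ge0}2^{-j(1-s)}\sum_{Q\in\mathcal D_j}\operatorname{osc}_Q\phi\Big).$$
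The inner sum is at most the variation of $\phi$ in case (a), and at most $A2^{j(1-\beta)}$ in case (b).

For (c), the atom $|J|^{s'-1}1_J$ has norm at most $|J|^{s'-s}$ in $X_s$, and it depends continuously, in $X_s$, on the endpoints of $J$. So these atoms form a totally bounded subset of $X_s$. The same is then true of their closed absolutely convex hull.
\end{proof}

\begin{lemma}\label{dist}
Let $T$ be expanding. Suppose that $T$ is piecewise $C^{1+\beta}$ and $0<s<\beta\le 1$, or that $T$ is piecewise affine and $0<s\le1$. For all $n$ and all intervals $W$ contained in an element of $\cP^n$,
$$\|L^n1_W\|_s\le C\,|W|\,|T^nW|^{-s},\qquad \big\||DT^n|1_W\big\|_s\le C\,|T^nW|\,|W|^{-s}.$$
In particular $L$ is bounded on $X_s$.
\end{lemma}

\begin{proof}
In the affine case both functions are multiples of atoms. Otherwise, summing a geometric series gives the distortion estimate
$$\big|\log|DT^n(x)|-\log|DT^n(y)|\big|\le C|T^nx-T^ny|^\beta\qquad(x,y\in W).$$
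Hence $|DT^n|$ is comparable to $|T^nW|/|W|$ on $W$. The right side is at most $C(|T^nx-T^ny|/|T^nW|)^\beta$, which is at most $C(|x-y|/|W|)^\beta$. Now apply Lemma~\ref{atoms}(b) on $T^nW$ and on $W$. The first estimate with $n=1$ gives $\|L1_J\|_s\le C|J|^{1-s}$.
\end{proof}

The representations obtained in these proofs use only subintervals of the support of the function.

\subsection{Covering}

Statements like the following are classical (see for instance Liverani \cite{Li}). We include a proof.

\begin{lemma}\label{cover}
Let $T$ be expanding, let $U$ be an open interval, and let $V=\bigcup_{j\ge0}T^jU$. There are intervals $U_1,\dots,U_q\subset U$, with $U_l$ contained in an element of some $\cP^{j_l}$, whose images $V_l=T^{j_l}U_l$ partition $V$ up to a finite set.
\end{lemma}

\begin{proof}
Each $T^jU$ is a finite union of open intervals. Finitely many components of $V\setminus\cC$ meet $U$ or have an endpoint in $\cC$. Let $\eta$ be the least of their lengths. Any other component is a component of $V$. If it meets $T^jU$, it contains the image of a component of $V\setminus\cC$ that meets $T^{j-1}U$. By induction on $j$, all components have length at least $\eta$. So there are finitely many.

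Call a one-sided germ $(x,x+\eps)$ or $(x-\eps,x)$, $\eps\to0$, \emph{missed} if it lies in $V$ but in no $T^jU$. Missed germs can occur only at endpoints of components of $V$, so there are finitely many. Let $Y$ be the union of the intervals of length $\eps$ that represent them. For small $\eps$ we have $Y\subset V$ and $Y\cap U=\emptyset$. Moreover each of these intervals is contained in, or disjoint from, the image of each component of $V\setminus\cC$. When it is contained in such an image, its preimage in that component is a shorter interval representing a missed germ. Thus $V\cap T^{-1}Y\subset Y$.

By induction, $Y\cap T^jU=\emptyset$ for all $j$. So $Y$ is empty and no germ is missed. By compactness of $\overline V$, finitely many of the sets $T^jU$ cover $V$ up to a finite set, and the lemma follows.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
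We combine a dimension count with the fact that $L^n$ is an $L^1$ isometry on functions supported in one cylinder. The two ingredients appear separately in the proofs of Theorems~3 and~4 of \cite{BS}.

Let $\rho>\ress(L,B)$, take $E$ and $F$ as in \eqref{riesz}, and put $D=\dim E$. Let $J_0,\dots,J_D$ be disjoint subintervals of some $Z\in\cP^n$. A nonzero combination $f=\sum c_i1_{J_i}$ belongs to $F$. Since $T^n$ is injective on $Z$,
$$\sum_i|c_i||J_i|=\|L^nf\|_{L^1}\le C\rho^n\sum_i|c_i|\,\|1_{J_i}\|_B.$$
Consequently
\begin{equation}\label{key}
|J_i|\le C\rho^n\|1_{J_i}\|_B\quad\text{for some }i.
\end{equation}
For Part~I, divide $Z$ into $D+1$ equal intervals. Then \eqref{key} and \eqref{est} give $|Z|^s\le C\rho^n$ for all $Z\in\cP^n$. So $\kappa^s\le\rho$.

For Part~II, the sets $A_N=\{x\colon\|1_{[0,x]}\|_B\le N\}$, $N\in\mathbb N$, cover $I$. By Baire's theorem one of them is dense in an open interval $U$. If $Z\in\cP^n$ meets $U$, choose the $J_i$ in $Z\cap U$, with endpoints in $A_N$ and lengths at least $|Z\cap U|/(2D+2)$. Then $\|1_{J_i}\|_B\le 2N$, and \eqref{key} gives
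\begin{equation}\label{local}
|Z\cap U|\le C\rho^n\quad\text{for all }Z\in\cP^n.
\end{equation}
Summing over $Z$ yields $|U|\le C\rho^n\#\cP^n$, so $\rho\ge e^{-h}$.

If $T$ is expanding and transitive, the intervals $V_l$ of Lemma~\ref{cover} cover $I$ up to a finite set. Given $Z\in\cP^n$, choose $l$ with $|Z\cap V_l|\ge|Z|/q$. The preimage of $Z\cap V_l$ in $U_l$ lies in an element of $\cP^{n+j_l}$ and has length at least $|Z|/C$. By \eqref{local}, $|Z|\le C\rho^n$. So $\kappa\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Decreasing $s$ only strengthens \eqref{est}, so we may assume that $s<\beta$ and still $\rho>\kappa^s$. Fix $s'\in(s,\beta)$. Choose $\sigma>\kappa$ and $N$ with $(2^{1/N}\sigma)^s\le\rho$. Let $\delta$ be the least length of an element of $\cP^N$. An interval shorter than $\delta$ meets at most two elements of $\cP^N$.

We follow the pieces of an open interval $J$ until their images become long. Put $\mathcal S_0=\{J\}$. Given $\mathcal S_{n-1}$, consider the nonempty intersections $W$ of its members with the elements of $\cP^n$. Put $W$ in $\mathcal S_n$ if $|T^nW|<\delta$, and in $\mathcal R_n$ otherwise. Let $A_n$ be the union of the members of $\mathcal S_n$.

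For $n\ge1$, each member of $\mathcal S_n$ meets at most two elements of $\cP^{n+N}$. Hence $\#\mathcal S_n\le C2^{n/N}$, with $C$ independent of $J$. It follows that
\begin{equation}\label{survive}
|A_n|\le\min\{|J|,\,C2^{n/N}\sigma^n\}\le C|J|^{1-s}\rho^n.
\end{equation}
So the functions
$$a_{J,n}=\rho^{-n}|J|^{s-1}L^n1_{A_n}$$
form a bounded family in $L^1(I)$. Let $B$ be their $\ell^1$-span. The $a_{J,0}$ are the atoms of $X_s$, so $X_s$ embeds continuously in $B$. Thus $B$ satisfies \eqref{est} and contains $BV$.

By construction,
$$La_{J,n}=\rho\,a_{J,n+1}+b_{J,n},\qquad b_{J,n}=\rho^{-n}|J|^{s-1}\sum_{W\in\mathcal R_{n+1}}L^{n+1}1_W.$$
Lemma~\ref{dist} and \eqref{survive} give
$$\|b_{J,n}\|_{s'}\le C\delta^{-s'}\rho^{-n}|J|^{s-1}|A_n|\le C.$$
Let $\mathbb B$ be the open unit ball of $B$. We have shown that $L\mathbb B\subset\rho\mathbb B+\mathcal K$, where $\mathcal K$ is a ball of $X_{s'}$. By Lemma~\ref{atoms}(c), $\mathcal K$ is totally bounded in $B$. Thus $L$ is bounded on $B$. By induction, $L^n\mathbb B$ lies in the sum of $\rho^n\mathbb B$ and a totally bounded set. Nussbaum's formula gives $\ress(L,B)\le\rho$.
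\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $0<\sigma<\kappa$. It is enough to treat $|z|<\sigma^s$.

\claim{I}{There is an open interval $U$ with the following property. For infinitely many $n$ there is an interval $W$, contained in an element of $\cP^n$, such that $T^nW=U$ and $|DT^n|\le C\sigma^{-n}$ on $W$.}

Choose $N$ with $\lambda^N>2$. Since $\sigma<1/\lambda$, we also have $\sigma^N<1/2$. Let $\delta$ be the least length of an element of $\cP^N$. Start with $W\in\cP^n$ such that $|W|\ge\sigma^n$, where $n$ is as large as we like.

If $|T^nW|<\delta$, then $W$ meets at most two elements of $\cP^{n+N}$. In that case replace $W$ by the longer piece and $n$ by $n+N$. This preserves the inequality $|W|\ge\sigma^n$ and multiplies $\lambda^n|W|$ by at least $\lambda^N/2$. Since $\lambda^n|W|\le1$, after finitely many steps we have $|T^nW|\ge\delta$. Bounded distortion gives $|DT^n|\le C\sigma^{-n}$ on $W$. Each of the images $T^nW$ contains a member of a fixed finite family of intervals. Passing to a subsequence and shrinking $W$ proves the claim.

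\medskip
Apply Lemma~\ref{cover} to $U$. If $T$ is transitive, then $\overline V=I$. If $T$ preserves $m$, then $T^{-1}V=V$ up to a null set, because $TV\subset V$. In both cases the intervals $W$ of Claim~I lie in $\overline V$. Let $X\subset B$ be the $\ell^1$-span of the atoms $|J|^{s-1}1_J$ with $J\subset\overline V$. Lemma~\ref{dist} holds in $X$ for intervals contained in $\overline V$, so $L$ is bounded on $X$.

\claim{II}{If $|z|<\sigma^s$, then $L-z\colon X\to X$ is onto.}

Take $n$ and $W$ as in Claim~I, and an interval $J\subset\overline V$. Put $n_l=n+j_l$. For each $l$ such that $J\cap V_l$ is a nondegenerate interval, there is an interval $W_l\subset W$, contained in an element of $\cP^{n_l}$, with $T^{n_l}W_l=J\cap V_l$. It satisfies $|W_l|\ge\sigma^n|J\cap V_l|/C$. Put $f_l=|DT^{n_l}|1_{W_l}$. By Lemma~\ref{dist},
$$1_J=\sum_lL^{n_l}f_l,\qquad\|f_l\|_X\le C\sigma^{-sn}|J|^{1-s},$$
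where $C$ is independent of $n$ and $J$. Therefore
$$1_J=\sum_lz^{n_l}f_l+(L-z)\sum_l\sum_{j<n_l}z^jL^{n_l-1-j}f_l.$$
Fix $n$ so large that the first sum has norm at most $|J|^{1-s}/4$ for every $J$. The double sum has norm at most $C_n|J|^{1-s}$. So every $f\in X$ can be written as $f'+(L-z)b$, with $\|f'\|_X\le\|f\|_X/2$ and $\|b\|_X\le 2C_n\|f\|_X$. Iterating proves the claim.

\medskip
The images of the components of $V\setminus\cC$ lie in $V$ and have total length greater than $|V|$. So two of them overlap. Each interval in the overlap has disjoint preimages $J'$ and $J''$ in these two components, and $|DT|(1_{J'}-1_{J''})\in X$ is in the kernel of $L$. Thus this kernel is infinite dimensional.

By Claim~II, $L-z$ is semi-Fredholm on $X$ for $|z|<\sigma^s$, and its index is $\dim\ker(L-z)$. The index of a semi-Fredholm operator, finite or not, is locally constant \cite[Theorem IV.5.17]{Ka}. It is infinite at $z=0$, hence on the whole disc.
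\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We blow up a forward orbit of an interval exchange into gaps. This construction goes back to Denjoy. See Camelier and Gutierrez \cite{CG} for affine interval exchanges, and Fernandes and Pires \cite{FP} for piecewise contractions. The point here is to let one invariant measure control the lengths of the gaps while another controls the orbit of a discontinuity.

By Keane \cite{Kn}, there is an interval exchange $\Phi$ of $[0,1)$, all of whose forward orbits are dense, with two distinct ergodic probability measures $\mu$ and $\nu$. These have no atoms and are mutually singular. So there is a finite union $A$ of half-open intervals with $\mu(A)$ as close to $1$, and $\nu(A)$ as close to $0$, as we wish. Put $\ell=1-\eps/2$ on $A$ and $\ell=\eps/2$ elsewhere. For a suitable $A$ and some $\eta<\eps$,
$$\int\log\ell\,d\mu>\log(1-\eps),\qquad\int\log\ell\,d\nu<\log\eta.$$
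Choose $p_0$ at which the Birkhoff averages of $\log\ell$ converge to $\int\log\ell\,d\nu$, and put $p_n=\Phi^np_0$. Define $g_n>0$ by $g_{n+1}=\ell(p_n)g_n$ and $\sum_{n\ge 0} g_n=1$. There is $C_0\ge1$ such that
\begin{equation}\label{tail}
\sum_{j\ge n}g_j\le C_0\eta^n\quad\text{for all }n\ge 0.
\end{equation}
The function $H(t)=\sum_{p_n<t}g_n$ is strictly increasing on $[0,1]$. The gaps $G_n=(H(p_n),H(p_n)+g_n)$ are disjoint and cover $I$ up to a null set.

Take a finite partition $\mathcal Q$ of $[0,1)$ into intervals $Q=[a,b)$ on which $\Phi$ is a translation and $\ell$ is a constant $\ell_Q$. We require $\Phi^{-1}p_0$ to be an endpoint. Choose $y$ whose full $\Phi$-orbit avoids the endpoints, and at which the backward Birkhoff averages of $\log\ell$ converge to $\int\log\ell\,d\mu$. Then refine $\mathcal Q$ by adding $y$ as an endpoint.

For $Q=[a,b)$ with $\Phi Q=[a',b')$, put
$$\tilde Q=(H(a),H(b)),\qquad Q^*=(H(a'),H(b'))\setminus\overline{G_0}.$$
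The set $Q^*$ is an interval, because $p_0\in\Phi Q$ only if $p_0=a'$. The $\tilde Q$ partition $I$ up to a finite set, and so do the $Q^*$ together with $G_0$. We have $|Q^*|=\ell_Q|\tilde Q|$, and for $t\in Q$ with $\Phi t\ne p_0$,
$$H(\Phi t)-\inf Q^*=\sum_{a\le p_n<t}g_{n+1}=\ell_Q\big(H(t)-H(a)\big).$$
Define $T$ on $Q^*$ to be the increasing affine map onto $\tilde Q$. By the last identity, $T$ maps $G_{n+1}$ affinely onto $G_n$. Also, whenever $t$ is not an endpoint of $\mathcal Q$, the point $H(\Phi t)$ lies in some $Q^*$, and
\begin{equation}\label{conj}
T(H(\Phi t))=H(t),\qquad DT(H(\Phi t))=1/\ell(t).
\end{equation}

It remains to define $T$ on $G_0$. Fix an integer $R\ge\max\{2,C_0/(g_0\eta)\}$. Since $g_0=\sum_Q(1-\ell_Q)|\tilde Q|$, we can divide $G_0$ into intervals so that each $Q$ receives $R$ adjacent ones, each of length $(1-\ell_Q)|\tilde Q|/R$. Map each of these onto $\tilde Q$ by an increasing affine map. Its slope is at least $R$. The resulting map $T$ is expanding. It preserves $m$, because $L1=\ell_Q+(1-\ell_Q)=1$ on $\tilde Q$.

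Each gap lies in one $\tilde Q$. So the first return map to $G_0$ has countably many affine branches, all onto $G_0$ and of slope at least $2$, and their domains cover $G_0$ up to a null set. Every open interval meets a gap, so some iterate of it contains $G_0$. The next iterate is all of $I$ up to a finite set. Hence $T$ is transitive.

\claim{I}{Every $Z\in\cP^n$ satisfies $|Z|\le C_0\eta^n$.}

We use induction on $n$, the case $n=0$ being clear. If none of $Z,\dots,T^{n-1}Z$ lies in $G_0$, then $Z\subset\bigcup_{j\ge n}G_j$ up to a null set, and \eqref{tail} applies. Otherwise let $j<n$ be the first time with $T^jZ\subset G_0$. Then $Z\subset G_j$ up to a null set, so $T^{j+1}$ has slope at least $Rg_0/g_j$ on $Z$. The image $T^{j+1}Z$ lies in an element of $\cP^{n-j-1}$. Therefore
$$|Z|\le\frac{g_j}{Rg_0}\,C_0\eta^{n-j-1}\le\frac{C_0}{Rg_0\eta}\,C_0\eta^n\le C_0\eta^n.$$
This proves the claim, and so $\kappa\le\eta<\eps$.

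\medskip
Let $Q=[y,b)$ be the element of $\mathcal Q$ starting at $y$. Let $c$ be the common endpoint of two adjacent branches in $G_0$ that map onto $\tilde Q$. Then $T(c^+)=H(y)$ and $T(c^-)=H(b)$, so $c$ is a jump discontinuity. By \eqref{conj}, the orbit of $y_0=H(y)$ is $H(\Phi^{-n}y)$. It is infinite, it avoids $\cC$, and
$$\lim_n|DT^n(y_0)|^{-1/n}=\exp\int\log\ell\,d\mu>1-\eps.$$
Hence $\ress(L,BV)=\Lambda>1-\eps$. Theorem~\ref{B}, with $s=\beta=1$ and $\rho=\eps$, provides the space $B$.
\end{proof}

\begin{rem}
Hofbauer and Raith \cite{HR} asked whether periodic measures are dense in the ergodic measures for every transitive piecewise monotone map of positive entropy. Tazume \cite{Ta} records that no counterexample was known. The map above is one.

Indeed, it is expanding, so its entropy is positive. By \eqref{conj}, $H_*\mu$ is an ergodic invariant measure without atoms, and $\int\log|DT|\,dH_*\mu<-\log(1-\eps)$. Now let $x$ be a point of period $p$ whose orbit avoids $\cC$. The element of $\cP^{np}$ containing $x$ has length at least $C^{-1}|DT^p(x)|^{-n}$, so $p^{-1}\log|DT^p(x)|\ge-\log\kappa>-\log\eps$. Only finitely many periodic orbits meet $\cC$. The integral of the step function $\log|DT|$ is weak-$*$ continuous at measures without atoms, and $\eps<1/2$. So $H_*\mu$ is not a limit of periodic measures.
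\end{rem}

\begin{proof}[Proof of Theorem \ref{E}]
If $T$ is not Markov, K\"onig's lemma gives an orbit without repetitions starting at some $x_0\in\cC$. The function $\phi1_{[0,x_0]}$ is then a sum of functions $\phi1_{I_i}$. This proves the last sentence of the theorem.

As in \cite{BCJ}, we follow a jump along the orbit. A norm that controls only $L^1$ need not detect the size of a jump, so we use the jumps to produce short intervals, and then use conservation of mass.

Suppose that $\ress(L,B)<\rho<1/M$, and take $E$ and $d$ as in \eqref{riesz}. For $j\le n$ put
$$D_{j,n}=\prod_{l=j}^{n-1}|DT_{i_l}(x_l)|,\qquad\chi=\liminf_n\frac1n\log D_{0,n}.$$
The orbit meets $\cC$ only finitely often, so $0<\chi\le\log M$. We can therefore choose $\tau\in(\rho,1/M)$ and an integer $K\ge1$ with
$$K\chi<\log(1/\tau)<(K+1)\chi.$$
By the closed graph theorem there is $r\ge K$ such that $\|\phi\|_B\le C\|\phi\|_{C^r}$ on $C^\infty(I)$. By density, $C^r(I)$ embeds continuously in $B$.

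Fix a norm $|\cdot|$ on the polynomials of degree at most $r$, and let $\Pi$ be the subspace of those divisible by $t^K$. For such a polynomial $P$ and for $y\in I$, define
$$e(y,P)(x)=P(x-y)1_{[0,y]}(x).$$

\claim{I}{There are linear maps $G_n$ such that
$$Le(x_n,P)=e(x_{n+1},G_nP)+w,\qquad w\in B,\quad\|w\|_B\le C|P|.$$
Their entries are uniformly bounded, and $G_nt^j=DT_{i_n}(x_n)^{-(j+1)}t^j$ plus terms of higher degree.}

Write $i=i_n$ and $y=x_n$. For each branch fix a smooth extension $u$ of $T_i^{-1}$ to $I$. Fix also $\psi\in C^\infty(I)$, equal to $1$ to the left of $I_i$ and near its left endpoint, and equal to $0$ to the right of $I_i$ and near its right endpoint. On $TI_i$ put $\tilde\psi=\psi\circ u$ if $T_i$ is increasing, and $\tilde\psi=1-\psi\circ u$ if it is decreasing. Extend $\tilde\psi$ by $1$ on the left and by $0$ on the right. Then $\tilde\psi$ is smooth.

Put $v=P(u-y)\,Du$, so that $\|v\|_{C^r}\le C|P|$. The function $e(y,P)-P(\cdot-y)\psi$ is supported in $\overline{I_i}$, and for either orientation its image under $L$ is $v(1_{[0,x_{n+1}]}-\tilde\psi)$. Thus
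$$Le(y,P)=v1_{[0,x_{n+1}]}-v\tilde\psi+L\big(P(\cdot-y)\psi\big).$$
Let $G_nP$ be the Taylor polynomial of degree $r$ of $t\mapsto v(x_{n+1}+t)$ at $0$. It has the stated triangular form. The functions $v1_{[0,x_{n+1}]}-e(x_{n+1},G_nP)$, $v\tilde\psi$ and $P(\cdot-y)\psi$ all belong to $C^r(I)$, with norms at most $C|P|$. This proves the claim.

\medskip
Put $G_{j,n}=G_{n-1}\cdots G_j$. Iterating Claim~I, for $j\le n$,
\begin{equation}\label{tele}
\begin{gathered}
L^{n-j}e(x_j,P)=e(x_n,G_{j,n}P)+\sum_{l=j}^{n-1}L^{n-1-l}w_l,\\
\|w_l\|_B\le C|G_{j,l}P|.
\end{gathered}
\end{equation}
A product of $n$ lower triangular matrices of size at most $r+1$, with bounded entries and with diagonal entries of modulus at most $1$, has norm at most $C(n+1)^r$. To see this, split each factor into its diagonal and nilpotent parts and expand. Each $G_n$ preserves $\Pi$, and so induces a map $\bar G_n$ on the quotient by $\Pi$. After normalising the diagonals we obtain
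\begin{equation}\label{matrix}
\begin{aligned}
\|G_{j,n}|_\Pi\|&\le C(n-j+1)^rD_{j,n}^{-(K+1)},\\
\|\bar G_{j,n}^{-1}\|&\le C(n-j+1)^rD_{j,n}^{K}.
\end{aligned}
\end{equation}

The next claim is a two-sided version of Pliss's selection of times \cite{Pl}.

\claim{II}{There are infinitely many $N$, called good, such that
$$D_{j,N}^K\le\tau^{-(N-j)}\ \text{ for }j\le N,\qquad D_{N,n}^{-(K+1)}\le\tau^{n-N}\ \text{ for }n\ge N.$$}

Put $S_n=\log D_{0,n}$, $a=\log(1/\tau)/(K+1)$ and $b=\log(1/\tau)/K$, so that $a<\chi<b$. The sequence $S_n-bn$ is unbounded below. Hence there are arbitrarily large $N_0$ with $S_{N_0}-S_j\le b(N_0-j)$ for all $j\le N_0$. Since $S_n-an\to\infty$, it attains its minimum over $n\ge N_0$ at some $N$. Then $S_n-S_N\ge a(n-N)$ for $n\ge N$, and $S_N-S_j\le a(N-j)$ for $N_0\le j\le N$. Combined with the choice of $N_0$, this gives $S_N-S_j\le b(N-j)$ for all $j\le N$. The claim follows.

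\claim{III}{For all good $N$ and all $n\ge 0$ we have $d(L^n1_{[0,x_N]})\le C(n+1)^r\tau^n$, where $C$ is independent of $N$ and $n$.}

Let $Q_0$ be the polynomial of degree less than $K$ with $G_{0,N}Q_0\in1+\Pi$. For $j\le N$ write $Q_j=G_{0,j}Q_0=Q_j^-+Q_j^+$, where $\deg Q_j^-<K$ and $Q_j^+\in\Pi$. By \eqref{matrix},
$$|Q_j^-|\le C(N-j+1)^rD_{j,N}^K.$$
We have $Q_0^+=0$ and $Q_l^+=G_{l-1}Q_{l-1}^++R_l$, with $R_l\in\Pi$ and $|R_l|\le C|Q_{l-1}^-|$. Use \eqref{matrix} again, together with $D_{l,N}=D_{l,j}D_{j,N}$ and $D_{l,j}\ge\lambda^{j-l}$. This gives
\begin{align*}
|Q_j^+|&\le C\sum_{l=1}^j(j-l+1)^rD_{l,j}^{-(K+1)}(N-l+1)^rD_{l,N}^K\\
&\le C(N-j+1)^rD_{j,N}^K\sum_{l=1}^j(j-l+1)^{2r}\lambda^{-(j-l)}.
\end{align*}
Since $N$ is good, it follows that $|Q_j|\le C(N-j+1)^r\tau^{-(N-j)}$.

By hypothesis $e(x_0,Q_0)\in B$. Its norm is at most $C|Q_0|$, because the space of polynomials is finite dimensional. Apply \eqref{tele} from time $0$ to time $N$, then apply $L^n$ and use \eqref{riesz}. We get
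$$d\big(L^ne(x_N,Q_N)\big)\le C\rho^n\sum_{l\ge0}(l+1)^r(\rho/\tau)^l\le C\rho^n.$$

Next, $Q_N=1+P$ with $P\in\Pi$ and $|P|\le C$. By \eqref{matrix} and Claim~II, $|G_{N,N+l}P|\le C(l+1)^r\tau^l$. Apply \eqref{tele} from time $N$ to time $N+n$, and bound its first term by its $L^1$ norm. This gives
\begin{align*}
d\big(L^ne(x_N,P)\big)&\le C(n+1)^r\tau^n+C\sum_{l<n}(l+1)^r\tau^l\rho^{n-1-l}\\
&\le C(n+1)^r\tau^n.
\end{align*}
Since $1_{[0,x_N]}=e(x_N,Q_N)-e(x_N,P)$, the claim follows.

\medskip
We can now conclude. As $E$ is finite dimensional, there is $\delta>0$ such that $\int_A|g|\,dm\le\frac12\|g\|_{L^1}$ whenever $g\in E$ and $|A|\le\delta$. If $f$ vanishes outside such a set $A$, then for $g\in E$,
$$\|f-g\|_{L^1}\ge\|f\|_{L^1}-\int_A|g|\,dm+\int_{I\setminus A}|g|\,dm\ge\|f\|_{L^1}.$$
So $d(f)=\|f\|_{L^1}$.

Choose $M_1\in(M,1/\tau)$ and $C_1$ such that $\sup|DT^n|\le C_1M_1^n$ for all $n$. The points $x_N$ with $N$ good form an infinite subset of $I$. So there are arbitrarily short intervals $J$ whose endpoints are two of these points. For such a $J$ let $n$ be the largest integer with $C_1M_1^n|J|\le\delta$. The function $L^n1_J$ vanishes outside $T^nJ$, and $|T^nJ|\le\delta$. By Claim~III,
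$$\frac{\delta}{C_1M_1^{n+1}}<|J|=\|L^n1_J\|_{L^1}=d(L^n1_J)\le C(n+1)^r\tau^n.$$
As $|J|\to0$ we have $n\to\infty$, and this contradicts $M_1\tau<1$.
\end{proof}

\end{document}
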